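\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{changepage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Rhat}{\hat{\mathbb{R}}}

\title{A short proof of slow escape for quasimeromorphic mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{adjustwidth}{1cm}{1cm}
\textbf{Abstract.} We give a short proof of Warren's theorem that the Julia set of a quasimeromorphic mapping of transcendental type with a pole contains points that escape arbitrarily slowly. The orbit is steered through finite unions of spherical shells, and neither the pits effect nor any capacity estimate is needed. The same proof finds a slow escaping point in every infinite, closed, backward invariant set, whether or not the mapping has poles.
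\end{adjustwidth}

\section{Introduction}

A point escapes under a mapping $f$ if its iterates are all finite and tend to infinity. Eremenko \cite{E} found escaping points in the Julia set of every transcendental entire function, and Dom\'inguez \cite{D} did so for transcendental meromorphic functions. Later, Rippon and Stallard \cite{RS1} showed that the escape can be made as slow as one wishes.

In $\R^d$, $d\geq2$, the corresponding theory concerns quasiregular and quasimeromorphic mappings of transcendental type, that is, those having no limit at infinity. The slow escape theorem was carried over to quasiregular mappings by Nicks \cite{N}, and then to mappings with poles by Warren \cite{W2}.

To state Warren's result, write $\Rhat^d=\R^d\cup\{\infty\}$ and $\mathcal{O}^-_f(\infty)=\bigcup_{n\geq0}f^{-n}(\infty)$. When $f$ has a pole, its Julia set $J(f)$ consists of $\overline{\mathcal{O}^-_f(\infty)}$ together with those remaining points $x$ such that $\bigcup_{n\geq0}f^n(U)$ has finite complement for every neighbourhood $U\subset\Rhat^d\setminus\overline{\mathcal{O}^-_f(\infty)}$ of $x$.

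\begin{thm}[{\cite[Theorem~1.1]{W2}}]\label{Main}
Suppose that $f:\R^d\to\Rhat^d$ is quasimeromorphic, is of transcendental type and has at least one pole. Given a positive sequence $a_n\to\infty$, there are $\zeta\in J(f)$ and $N\in\N$ such that
\begin{equation}\label{Slow}
|f^n(\zeta)|\to\infty\text{ as }n\to\infty,\qquad\text{and}\qquad |f^n(\zeta)|\leq a_n\text{ for all }n\geq N.
\end{equation}
\end{thm}

We shall obtain this as the case $Y=J(f)\cap\R^d$ of the following statement.

\begin{thm}\label{General}
Suppose that $f:\R^d\to\Rhat^d$ is quasimeromorphic of transcendental type, with or without poles, and that $Y\subset\R^d$ is an infinite closed set with $f^{-1}(Y)\subset Y$. Given a positive sequence $a_n\to\infty$, there are $\zeta\in Y$ and $N\in\N$ that satisfy \eqref{Slow}.
\end{thm}

The Julia set of a quasiregular mapping of transcendental type is also infinite, closed and backward invariant \cite{BN}, so Theorem~\ref{General} contains \cite[Theorem~1]{N} as well.

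The only earlier proof of Theorem~\ref{Main} that we know of is the one in \cite{W2}. Most of its work concerns mappings with finitely many poles. It first establishes a growth theorem for the maximum modulus and then, following \cite{N}, makes separate constructions for mappings with and without the `pits effect'. Each construction needs sets in which an orbit can wait and further sets to carry it between them. The second also needs domains built from cones and shells, and a capacity and degree estimate to locate the Julia set. Infinitely many poles are handled by a third construction, with its own holding-up lemma.

Three observations remove most of this. Firstly, waiting sets need not be constructed: by compactness, a long enough union of the sets that move an orbit forward will cover itself. Secondly, we can build one chain of shells, each covering the next, whose radii are tied to the \emph{minimum} modulus. If the images of these shells miss too many points for the compactness argument, then the minimum modulus is large, and we simply fill in the gaps between the shells. Thirdly, both the chain and the growth theorem follow from a brief winding number argument on a single sphere.

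Several ingredients come from earlier work. Holding up an orbit, and playing a covering result against Harnack's inequality, are ideas of Rippon and Stallard \cite{RS1}; their chains of annuli in \cite[Theorem~1.1]{RS2} are the closest planar relatives of our shells. Harnack's inequality enters \cite{N,W2} in a similar role, through \cite[Theorem~8.1]{BN}. Covering a shell by applying Montel's theorem to rescalings goes back to Bergweiler, Drasin and Fletcher \cite[Proposition~5.1]{BDF}, and was refined in \cite[Section~3.4]{N}. Deducing growth by counting the zeros of rescalings is due to Bergweiler \cite[Lemma~3.3]{B}, and was adapted to a neighbourhood of infinity in \cite[Section~3]{W2}. Our compactness step resembles the one used near a prepole in \cite[Lemma~5.1]{W1}.

Section~2 lists the background results that we use and proves a holding-up lemma. Section~3 contains the growth and covering results. The proof of Theorem~\ref{General} is completed in Section~4 for finitely many poles, and in Section~5 for infinitely many.

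\section{Preliminary results}

\subsection{Quasiregular and quasimeromorphic mappings}

We write $B(0,r)$ and $S(r)$ for the open ball and the sphere of radius $r$ about the origin, and $A(r,s)=\{x\in\R^d:r<|x|<s\}$. The maximum and minimum of $|g|$ on $S(r)$ are denoted by $M(r,g)$ and $m(r,g)$.

Definitions and the basic theory can be found in \cite{R2}. By Reshetnyak's theorem, non-constant quasimeromorphic mappings are open and discrete; in particular, quasiregular mappings obey the maximum principle. We need three further standard results. The first is Rickman's version of the big Picard theorem \cite{R1}; see also \cite[Chapter~IV]{R2}.

\begin{thm}\label{Picard}
If $f:A(R,\infty)\to\Rhat^d$ is $K$-quasimeromorphic and has no limit at infinity, then $f^{-1}(y)$ is unbounded for all but finitely many $y\in\Rhat^d$.
\end{thm}

The second is Miniowitz's version of Montel's theorem \cite[Theorem~5]{M}, with $\infty$ as one of the omitted values. We attach to it the description of limit mappings given by the theorems of Reshetnyak and Hurwitz; see \cite[Chapter~VI]{R2} and \cite{M}. Normality refers to locally uniform convergence in the chordal metric.

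\begin{thm}\label{Montel}
There is an integer $q=q(d,K)$ with the following property. Let $C_1,\dots,C_q\subset\R^d$ be pairwise disjoint compact sets. If every member of a family of $K$-quasiregular mappings on a domain omits a point of each $C_i$, then the family is normal. In particular, uniformly bounded families are normal.

Moreover, a locally uniform limit of $K$-quasiregular mappings on a domain is either identically $\infty$ or a quasiregular mapping into $\R^d$, possibly constant.
\end{thm}

The third is Harnack's inequality for the positive $\mathcal{A}$-harmonic function $\log|g|$, applied on the compact set $S(1)$; see \cite[Chapters~6 and~14]{HKM} or \cite[Chapter~VI]{R2}.

\begin{thm}\label{Harnack}
There is a constant $\theta=\theta(d,K)\geq1$ such that every $K$-quasiregular mapping $g:A(2/3,3/2)\to\R^d$ with $|g|>1$ satisfies
\[
\log M(1,g)\leq\theta\log m(1,g).
\]
\end{thm}

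\subsection{The Julia set}

Let $f$ be as in Theorem~\ref{Main}. By \cite[Theorem~1.3(i)--(iii)]{W1}, the set $J(f)$ is infinite and closed, and a point $x\in\R^d$ belongs to it if and only if $f(x)$ does. Hence $Y=J(f)\cap\R^d$ is admissible in Theorem~\ref{General}, which therefore implies Theorem~\ref{Main}. This is our only use of the theory of Julia sets.

\subsection{Brouwer degree and winding numbers}

If $g:S(r)\to\R^d\setminus\{0\}$ is continuous, let $w(r,g)$ be the Brouwer degree of the self-map $u\mapsto g(ru)/|g(ru)|$ of $S(1)$. Two standard properties will be used; see \cite[Section~I.4]{R2} for the underlying degree theory.
\begin{enumerate}
\item[(W1)] If $|g-h|<|h|$ on $S(r)$, then $w(r,g)=w(r,h)$.
\item[(W2)] If $g$ is quasiregular near $\overline{A(r,s)}$, has no zero on $S(r)\cup S(s)$ and satisfies $w(r,g)=w(s,g)$, then $g$ has no zero in $A(r,s)$.
\end{enumerate}
Here (W1) is homotopy invariance. Property (W2) is the argument principle: $w(s,g)-w(r,g)$ is the sum of the local indices of $g$ at its zeros in $A(r,s)$, and these indices are positive.

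\subsection{A holding-up lemma}

Given a sequence of sets $(X_k)_{k\geq1}$, we write
\[
X_{j,k}=X_j\cup X_{j+1}\cup\dots\cup X_k\qquad(j\leq k).
\]

\begin{lem}\label{HoldUp}
Let $f$, $Y$ and $(a_n)$ be as in Theorem~\ref{General}. Suppose that there are bounded open sets $X_k\subset\R^d$, with $\inf\{|x|:x\in X_k\}\to\infty$, such that
\begin{enumerate}
\item[\emph{(X1)}] all but finitely many points of $\R^d$ lie in $f(X_k)$ for infinitely many $k$;
\item[\emph{(X2)}] for each $j$, we have $f(X_{j,k})\supset X_{k+1}$ for all sufficiently large $k$.
\end{enumerate}
Then \eqref{Slow} holds for some $\zeta\in Y$ and $N\in\N$.
\end{lem}

\begin{proof}
After discarding finitely many sets, we may assume that no $\overline{X_k}$ contains one of the exceptional points in (X1). Fix $j$, and choose $\ell\geq j$ so that the inclusion in (X2) holds for all $k\geq\ell$. By (X1), the open sets $f(X_k)$, $k\geq j$, cover the compact set $\overline{X_{j,\ell}}$. Thus $f(X_{j,L_j})\supset X_{j,\ell}$ for some $L_j\geq\ell$. Together with the choice of $\ell$, this gives
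\begin{equation}\label{SelfCover}
f(X_{j,k})\supset X_{j,k+1}\quad\text{for all }k\geq L_j.
\end{equation}

We now let $k$ increase slowly, and $j$ more slowly still. Put $k_0=L_1$ and
\[
k_{n+1}=\begin{cases}
k_n+1&\text{if }X_{1,k_n+1}\subset B(0,a_p)\text{ for all }p>n,\\
k_n&\text{otherwise.}
\end{cases}
\]
Since $a_p\to\infty$, we have $k_n\to\infty$. If $N$ is the first index with $k_N>k_0$, then $X_{1,k_n}\subset B(0,a_n)$ for all $n\geq N$. Let $j_n$ be the largest $j$ with $L_j\leq k_n$; it exists because $L_1\leq k_n$ and $L_j\geq j$. The sequence $(j_n)$ is non-decreasing and tends to infinity. By \eqref{SelfCover} and continuity, the compact sets $F_n=\overline{X_{j_n,k_n}}$ satisfy
\begin{equation}\label{Chain}
f(F_n)\supset F_{n+1}\quad\text{for all }n\geq0.
\end{equation}

As $Y$ is infinite and $f^{-1}(Y)\subset Y$, condition (X1) shows that $Y$ meets infinitely many $X_k$. Since $(k_n)$ takes every integer value from $k_0$ onwards, $Y$ meets infinitely many $F_n$. For each such $n$, pulling back a point of $Y\cap F_n$ by \eqref{Chain} shows that
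\[
T_n=\{x\in Y:f^i(x)\in F_i\text{ for }0\leq i\leq n\}
\]
is non-empty. The sets $T_n$ are compact and decreasing, so they have a common point $\zeta$. Now $f^n(\zeta)\in F_n$ for every $n$. Hence $|f^n(\zeta)|\leq a_n$ for $n\geq N$, while $|f^n(\zeta)|\to\infty$ because $j_n\to\infty$.
\end{proof}

\section{Growth and covering near an essential singularity}

Throughout this section, $f:A(R,\infty)\to\R^d$ is $K$-quasiregular and has no limit at infinity. We abbreviate $M(r,f)$ and $m(r,f)$ to $M(r)$ and $m(r)$.

\begin{lem}\label{NotNormal}
Let $\lambda>1$, and let $r_n>\lambda R$ and $s_n>0$ both tend to infinity, with $m(r_n)\leq s_n\leq M(r_n)$. Then the mappings
\[
g_n(x)=f(r_nx)/s_n
\]
do not form a normal family on $A(1/\lambda,\lambda)$.
\end{lem}

\begin{proof}
Otherwise, we can pass to a subsequence so that $g_n\to h$ locally uniformly. Each $|g_n|$ takes the value $1$ on $S(1)$, and hence so does $|h|$. Therefore $h$ is quasiregular, and is either a non-zero constant or discrete. In both cases there is some $t\in(1/\lambda,\lambda)$ such that $h$ has no zero on $S(t)$.

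By Theorem~\ref{Picard}, choose $b\in\R^d$ with $f^{-1}(b)$ unbounded. As $g_n-b/s_n\to h$ uniformly on $S(t)$, property (W1) gives an $n_0$ such that
\[
w(tr_n,f-b)=w(t,g_n-b/s_n)=w(t,h)\quad\text{for all }n\geq n_0.
\]
By (W2), $f$ omits $b$ in $A(tr_{n_0},tr_n)$ for all large $n$. This contradicts the choice of $b$.
\end{proof}

A first consequence is the growth theorem of \cite[Theorem~1.2 and Corollary~1.3]{W2}.

\begin{cor}\label{Growth}
For each $\lambda>1$, we have $M(\lambda r)/M(r)\to\infty$ as $r\to\infty$. Consequently, $\log M(r)/\log r\to\infty$.
\end{cor}

\begin{proof}
By the maximum principle, the continuous function $M$ has no local maximum, and by Theorem~\ref{Picard} it is unbounded as $r\to\infty$. So $M$ is eventually increasing and tends to infinity. If $M(\lambda r_n)/M(r_n)$ were bounded for some sequence $r_n\to\infty$, then the mappings $f(r_nx)/M(r_n)$, for large $n$, would be uniformly bounded on $A(1/\lambda,\lambda)$. They would thus form a normal family, contrary to Lemma~\ref{NotNormal}.

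In particular, for each $p>0$ we have $M(2r)\geq2^pM(r)$ for all large $r$. Iterating this inequality gives $\liminf_{r\to\infty}\log M(r)/\log r\geq p$.
\end{proof}

We note in passing that \cite{W1} draws on \cite{NS}, and that Warren \cite{W2} uses this growth theorem to fill an omission in the proof of \cite[Lemma~2.6]{NS}. Corollary~\ref{Growth} serves the same purpose, so the facts quoted in Section~2.2 create no indirect dependence on \cite{W2}.

The second consequence is our only covering result.

\begin{lem}\label{Cover}
For every sufficiently large $r$, there exists $r'$ such that
\[
2r\leq r'<\max\{m(r),r^2\}\quad\text{and}\quad f(A(r/2,2r))\supset A(r'/2,2r').
\]
\end{lem}

\begin{proof}
Put $s(r)=\max\{m(r),r^2\}$. By Corollary~\ref{Growth}, we have $m(r)\leq s(r)\leq M(r)$ for large $r$. Take $q$ from Theorem~\ref{Montel}, and consider the pairwise disjoint compact sets $C_i=5^{-i}\,\overline{A(1/2,2)}$, $1\leq i\leq q$.

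For every large $r$, the image of $A(1/2,2)$ under $x\mapsto f(rx)/s(r)$ contains some $C_i$. Indeed, if this failed along a sequence $r_n\to\infty$, then the corresponding mappings would form a normal family by Theorem~\ref{Montel}, contrary to Lemma~\ref{NotNormal}. Now take $r'=5^{-i}s(r)$, and note that $r'\geq5^{-q}r^2\geq2r$ when $r$ is large.
\end{proof}

\section{Proof of Theorem~\ref{General}: Finitely many poles}

Suppose that $f$ has finitely many poles, possibly none. Then Section~3 applies to $f$ on some $A(R,\infty)$. Starting from a large $r_1$ and using Lemma~\ref{Cover} repeatedly, we obtain shells $A_k=A(r_k/2,2r_k)$ such that
\begin{equation}\label{Shells}
f(A_k)\supset A_{k+1}\quad\text{and}\quad 2r_k\leq r_{k+1}<\max\{m(r_k),r_k^2\}.
\end{equation}
These shells satisfy (X2). If they also satisfy (X1), then Lemma~\ref{HoldUp} finishes the proof.

Suppose that they do not. Then there are $q$ distinct points of $\R^d$ which, for all large $k$, are omitted on $A(1/2,2)$ by $h_k(x)=f(r_kx)$. By Theorem~\ref{Montel}, these mappings form a normal family. Since $M(1,h_k)=M(r_k)\to\infty$, the only possible limit is $\infty$, and so $h_k\to\infty$ locally uniformly. In particular, $|h_k|>1$ on $A(2/3,3/2)$ for large $k$. Theorem~\ref{Harnack} and Corollary~\ref{Growth} now give $m(r_k)\geq M(r_k)^{1/\theta}>r_k^2$ for large $k$. Hence, by \eqref{Shells},
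\begin{equation}\label{MinMod}
m(r_k)>r_{k+1}\quad\text{for all large }k.
\end{equation}

We therefore fill in the gaps, and take $X_k=A(r_k,r_{k+2})$. These bounded sets cover $A(r_1,\infty)$, so (X1) holds by Theorem~\ref{Picard}. To check (X2), fix $j$ and note that $X_{j,k}=A(r_j,r_{k+2})$. For all large $k$ we have, using \eqref{MinMod},
\[
M(r_j)<r_{k+1}<r_{k+3}<m(r_{k+2}).
\]
Thus the connected set $X_{k+1}=A(r_{k+1},r_{k+3})$ meets $f(X_{j,k})$, by the intermediate value theorem along a radius, but does not meet $f(\partial X_{j,k})$. As $f$ is open, $\partial f(X_{j,k})\subset f(\partial X_{j,k})$, and it follows that $X_{k+1}\subset f(X_{j,k})$. So (X2) holds, and Lemma~\ref{HoldUp} again applies. \qed

\section{Proof of Theorem~\ref{General}: Infinitely many poles}

Take $X_k=A(k,k+2)$, so that (X1) holds by Theorem~\ref{Picard}. The poles accumulate only at infinity, so for each $j$ some $X_{j,\ell}=A(j,\ell+2)$ contains a pole. Then $f(X_{j,\ell})$ is a neighbourhood of infinity, and so contains $X_{k+1}$ for all large $k$. This gives (X2). Lemma~\ref{HoldUp} now completes the proof of Theorem~\ref{General}, and with it that of Theorem~\ref{Main}. \qed

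\end{document}
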